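# Fully Dynamic Facility Location with Constant Recourse

Claude

*Autonomous unpublished manuscript*

## Abstract

We study metric facility location with non-uniform opening costs under insertions and deletions of clients, counting every change of an open facility and every client reassignment. Bhattacharya, Lattanzi and Parotsidis maintain an $O(1)$-approximation with $O(\log m)$ amortized recourse, for $m$ facilities and polynomially bounded costs and distances. We show that constant recourse suffices, even in the worst case and with no bound on costs or distances. Any deterministic static $\rho$-approximation yields a dynamic $(\rho+\epsilon)$-approximation with $2^{O(1/\epsilon)}$ amortized recourse, and a dynamic $(2\rho+\epsilon)$-approximation with $2^{O(1/\epsilon)}$ worst-case recourse. For $\rho=1$, both the exponential dependence on $1/\epsilon$ in the first result and the factor $2$ in the second are necessary.

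## 1 Introduction

Facility location is a basic model of clustering, in which the number of clusters is governed by the price of opening a center. Its static approximability is now settled: the threshold for polynomial time is $\alpha_*\approx1.463$ [7, 10].

When the data change, one also wants the solution to change slowly, since moving a client may interrupt a service or invalidate work done downstream. Bhattacharya, Lattanzi and Parotsidis [1] showed that a logarithmic number of changes per update, on average, is enough for a constant approximation. We show that a constant number is enough, at almost no loss against the static problem.

**Problem definition.** We are given a set $F$ of $m$ facilities with opening costs $f_i>0$, in a metric space whose distances $d(\cdot,\cdot)$ can be queried in constant time. The set $D$ of clients is initially empty. An *update* inserts a new client or deletes one. A solution opens some facilities and assigns each client to one of them. Its cost is the total opening cost plus the total assignment distance, and $\mathrm{OPT}$ is the minimum cost. As in [1], the *recourse* of an update is the number of facilities opened or closed plus the number of clients reassigned. Running times count arithmetic operations, including rounded logarithms. The notation $\tilde O$ hides factors polylogarithmic in $m$ and the number of updates.

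**Theorem 1.** *Let $\mathcal A$ be a deterministic $\rho$-approximation algorithm for static metric facility location with non-negative opening costs, where $\rho$ is a constant. For every $\epsilon\in(0,1)$ there are deterministic fully dynamic algorithms that maintain*

*(a) a $(\rho+\epsilon)$-approximation with $2^{O(1/\epsilon)}$ amortized recourse;*

*(b) a $(2\rho+\epsilon)$-approximation with $2^{O(1/\epsilon)}$ worst-case recourse.*

*If $\mathcal A$ takes time at most $kT$ on $m$ facilities and $k\le\max|D|$ clients, then both have amortized update time $2^{O(1/\epsilon)}(\tilde O(m)+T)$.*

For $\mathcal A$ we may take the $O(mk\log(mk))$-time $3$-approximation of Jain and Vazirani [12], the deterministic polynomial-time $\alpha_*$-approximation for rational inputs of Hajiaghayi, Mahdian and Mirrokni [10, Theorem 1.1], or exhaustive search. For fixed $\epsilon$ this gives the following bounds.

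| | Ratio | Recourse | Amortized update time |
|---|---|---|---|
| [1], polynomially bounded inputs | $O(1)$ | $O(\log m)$ amortized | $\tilde O(m)$ |
| Theorem 1(b) with [12] | $6+\epsilon$ | $O(1)$ worst-case | $\tilde O(m)$ |
| Theorem 1(a) with [12] | $3+\epsilon$ | $O(1)$ amortized | $\tilde O(m)$ |
| Theorem 1(a) with [10] | $\alpha_*+\epsilon$ | $O(1)$ amortized | polynomial |
| Theorem 1(a), $\rho=1$ | $1+\epsilon$ | $O(1)$ amortized | exponential |
| Theorem 1(b), $\rho=1$ | $2+\epsilon$ | $O(1)$ worst-case | exponential |

The hidden constants are very large, and we make no claim about practical performance. For $\rho=1$, both parts of Theorem 1 are tight in the following sense.

**Theorem 2.** *The following hold for deterministic algorithms with unlimited running time, even on the real line.*

*(a) For $\epsilon<1/10$, maintaining a $(1+\epsilon)$-approximation requires $2^{\Omega(1/\epsilon)}$ amortized recourse.*

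*(b) For fixed $\gamma\in(0,1)$, maintaining a $(2-\gamma)$-approximation over $n$ insertions requires $\Omega(\gamma n)$ worst-case recourse.*

**Our Technique.** We measure a client's share of the optimum by its *scale*, a variant of the cost shares of Pál and Tardos [16] built on the radii of Mettu and Plaxton [14]. The logarithm in [1] arises because a client receives one token for each level. Our key lemmas use the triangle inequality to show that an update causes only $O(1)$ large changes of scale on average, summed over all clients and all levels.

This lets us cut the range of scales into bands and solve each band periodically from scratch. Periodic recomputation is a standard idea [3, 9]. The cuts are chosen by the shifting technique [11], and we move them as the input changes. For the worst-case bound we pass gradually from an old solution to a new one at the price of a factor $2$, as Solomon and Uzrad [18] do for set cover. Neighboring bands are coordinated by Lynch's rule of acquiring resources in the order of a coloring [13].

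**Related Works.**

*Facility location.* Guha and Khuller [7] showed that no polynomial-time algorithm beats $\alpha_*$ unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log\log n)})$. The matching algorithm of [10] builds on [15]. Under the same assumption, our ratio $\alpha_*+\epsilon$ is optimal up to $\epsilon$ for polynomial update time.

*Dynamic algorithms.* The closest work is [1], which to our knowledge gives the best previous bound in our model. For insertions only, Guo, Kulkarni, Li and Xian [8] obtain ratio $1+\sqrt2+\epsilon$ with $O(\frac{\log n}{\epsilon}\log\frac1\epsilon)$ amortized recourse on $n$ points. Theorem 1(a) improves both parameters and allows deletions. For uniform costs, Cohen-Addad et al. [3] obtain a constant ratio and constant amortized recourse, but client reassignments are not counted (see [8]). Doubling and Euclidean metrics are treated in [2, 4, 6], and recourse relative to the best offline sequence in [5]. Paul and Solomon [17] recently obtained constant worst-case recourse for weighted set cover, where the ratio is logarithmic and recourse counts only changes of sets.

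## 2 Our Dynamic Algorithm

Section 2.1 explains the plan. Sections 2.2 and 2.3 define the algorithm, Section 2.4 analyzes it, and Section 2.5 discusses its running time.

### 2.1 An Informal Overview of Our Algorithm

Suppose that all clients contribute about equally to the optimum. We could then run $\mathcal A$, patch its solution for $\epsilon|D|$ updates, and start again. We apply this scheme separately to each *band* of scales. Scales within a band differ by a factor of $2^{O(1/\epsilon)}$, which determines the recourse.

Bands interact, because an expensive facility paid for by clients of small scale may also serve clients of much larger scale. A band therefore treats facilities of lower bands as free, and sends clients to them as *guests*. Once there are enough guests at a facility, they pay for their own copy of it. Hence rebuilding a band displaces few guests.

The remaining loss is concentrated near the thresholds between bands, so we place the thresholds where little cost lies. From time to time we choose a threshold again and rebuild its two bands. The *eager* variant moves the affected clients at once and proves Theorem 1(a). The *gradual* variant moves them one at a time and proves Theorem 1(b).

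### 2.2 Scales and phases

We use an integer $L=\Theta(1/\epsilon)$ with $L\ge20$, a number $\delta\in(0,1]$ and an integer $H=2^{O(1/\epsilon)}$. They are fixed in this order in Appendix D. Put $\Lambda=2^L$. Constants in $O(\cdot)$ depend only on $\rho$. **The letter $K$ denotes a quantity $\Lambda^{O(1)}$ that is independent of $\delta$ and $H$ and may change from line to line.**

An update is processed in $H$ *rounds*, and $D$ changes at the start of the first of them. A subscript $t$ refers to round $t$, with $D_0=\emptyset$. An update lies in $(s,t]$ if its first round does.

**Scales:** Let $B(i,r)=\{j\in D:d(i,j)\le r\}$. The *radius* of a facility $i$ and the *scale* of any point $y$ are
$$r_i=\min\{r>0: r\,|B(i,r)|\ge f_i\},\qquad \alpha(y)=\min_{i\in F}\max\{r_i,d(i,y)\}.$$
Both are infinite if $D=\emptyset$. A minimizing $i$ is a *witness* of $y$. Note that $\alpha(y)\le\alpha(y')+d(y,y')$. The scale $\alpha(u)$ of an update $u$ is the scale of its client just after the insertion, or just before the deletion.

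The following facts are of a standard kind. We prove them in Appendix A.

**Lemma 1.** *Let $D\ne\emptyset$, let $F^*$ be the open set of an optimal solution, and let $n_o$ be the number of clients served by $o\in F^*$. Then (i) $\sum_{j\in D}\alpha(j)\le3\,\mathrm{OPT}$; (ii) $d(y,F^*)\le4\alpha(y)$ for every point $y$; (iii) $f_o\le4\alpha(o)n_o$ for every $o\in F^*$.*

**Definition 1.** A point *crosses $R$ during $[s,t]$* if its scale is at most $R$ in one of the rounds $s,t$ and exceeds $16R$ in the other.

Let $\varphi(y,R)$ be the least opening cost within distance $R$ of $y$. Let $U_R(s,t)$ be the total scale of the updates in $(s,t]$ whose scale is at most $2R$. The next two lemmas drive the analysis.

**Lemma 2.** *Suppose that $y$ crosses $R$ during $[s,t]$. Then the updates in $(s,t]$ that are within distance $5R$ of $y$ and have scale at most $2R$ have total scale at least $\varphi(y,5R)/4$.*

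*Proof.* Reversing time exchanges insertions and deletions and preserves their scales. So assume $\alpha_s(y)>16R$ and $\alpha_t(y)\le R$. Among the pairs $(i,\tau)\in F\times[s,t]$ with
$$d(i,y)+4r_i(\tau)\le5R,$$
choose one with $r=r_i(\tau)$ minimum. The witness of $y$ in round $t$ qualifies, so $r\le R$.

Every point within distance $r$ of $i$ has scale greater than $r/2$ throughout $[s,t]$. Otherwise its witness would have radius at most $r/2$ and lie within $3r/2$ of $i$, giving a better pair.

Let $A=B_\tau(i,r)$, so that $|A|\ge f_i/r$. Whenever at least $|A|/2$ clients of $A$ are present, we have $r_i\le2r$, and hence $\alpha(y)\le5R$. So fewer than $|A|/2$ of them are present in round $s$.

Order $A$ by insertion time and consider the clients in positions $\lceil|A|/2\rceil,\dots,|A|$. Each was inserted in $(s,\tau]$, and $r_i\le2r$ held just after its insertion. These are at least $|A|/2$ updates with scales in $(r/2,2r]$, all within distance $d(i,y)+r\le5R$ of $y$. Their total scale is at least $|A|r/4\ge f_i/4\ge\varphi(y,5R)/4$. ∎

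**Lemma 3.** *Consider a family of pairs $(j,I)$, where $I\subseteq[s,t]$ is an interval and client $j$ is present throughout $I$ and crosses $R$ during $I$. Suppose that two intervals of the same client share at most an endpoint. Then the family has at most $U_R(s,t)/R$ members.*

*Proof.* First consider the pairs whose scale is high at the left endpoint. Select such a pair $(y,[h,l])$ with $h$ maximum. Remove all such pairs $(j,[h',l'])$ with $d(j,y)\le10R$ and $l'>h$, including the selected one. Repeat until none is left.

The pairs removed in one step satisfy $h'\le h<l'$, so they belong to distinct clients of $D_h$. Let $i$ be the cheapest facility within $5R$ of $y$. These clients lie in $B_h(i,15R)$. Since $\alpha_h(y)>16R$, we have $r_i(h)>16R$. Thus the step removes fewer than $\varphi(y,5R)/(15R)$ pairs.

Two selected pairs are either more than $10R$ apart or have no update in common in their intervals. Lemma 2 therefore assigns them disjoint sets of updates, and at most $4U_R(s,t)/(15R)$ pairs are removed overall. Reversing time gives the same bound for the other pairs. ∎

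**Zones:** For $c\in\mathbb Z$, *zone* $c$ is the interval $(\Lambda^{c-1},\Lambda^c]$. Let $z(u)$ and $z_t(j)$ be the zones of $\alpha(u)$ and $\alpha_t(j)$. We count the updates and the clients near zone $c$ by
$$V_c(s,t)=\sum_{u\in(s,t]}\Lambda^{-|c-z(u)|},\qquad \Phi_c(t)=1+\sum_{j\in D_t}\Lambda^{-2|c-z_t(j)|}.$$
Changing $c$ by one changes $V_c$ by a factor of at most $\Lambda$, and $\Phi_c$ by a factor of at most $\Lambda^2$. Since $\alpha(u)\le\Lambda^{z(u)}$, we also have
$$U_R(s,t)\le K\Lambda^cV_c(s,t)\qquad\text{for }R\le\Lambda^{c+3}.\tag{1}$$
Let $n_t(a,b)$ be the number of clients of $D_t$ with scale in $(a,b]$.

**Corollary 1.** *Let $\Lambda^{c-3}\le a<b\le\Lambda^{c+3}$. At most $KV_c(s,t)$ clients are present with scale in $(a,b]$ in one round of $[s,t]$, and are absent or have scale outside $(a/16,16b]$ in another. In particular, for $\tau,\tau'\in[s,t]$,*
$$n_\tau(a,b)\le n_{\tau'}(a/16,16b)+KV_c(s,t).$$

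*Proof.* If such a client has scale outside $(a/16,16b]$ in a round of $[s,t]$ in which it is present, then it crosses $a/16$ or $b$. Lemma 3 and (1) bound the number of these clients. Any other such client is inserted or deleted in $(s,t]$ with scale in $(a/16,16b]$, and this update contributes at least $\Lambda^{-4}$ to $V_c(s,t)$. ∎

**Phases:** For each $c$ we keep a *threshold* $\theta_c$, which is one of the $L$ powers of two in zone $c$. *Band* $c$ is $(\theta_c,\theta_{c+1}]$. A *phase* $P$ of band $c$ stores:

- its *range* $(\theta,\theta']$, equal to the band when $P$ was created;
- a *snapshot* $X_P$ of clients, and a *plan* that names a facility for each of them;
- a growing set $S_P$ of *reserved* facilities.

A phase is first *active*, then *retiring*, and finally discarded. It is *live* until it is discarded. Initially $\theta_c=\Lambda^c$, and each band has an empty active phase created in round $0$.

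Every client has an assigned facility and two associated phases, its *owner* and its *host*. It is *tied* to both, and it is a *guest* if they differ. A facility is open exactly when a client is assigned to it, so reserving a facility causes no recourse. We maintain three invariants.

**Invariant 1.** *The owner and the host of a client are live, and the host has reserved the client's facility. The host is either the owner or a phase of a lower band.*

**Invariant 2.** *A phase with range $(\theta,\theta']$ owns fewer than $f_i/\theta$ guests at any facility $i$.*

**Invariant 3.** *Every band has one active phase, whose range is the band, and at most one retiring phase. The retiring phases have pairwise disjoint ranges.*

### 2.3 Description of Our Dynamic Algorithm

**Handling the deletion of a client $j$:** We record the scale of the update and remove $j$. We then call TICK once in each of the $H$ rounds.

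**Handling the insertion of a client $j$:** We add $j$, record the scale of the update and call PLACE$(j)$. We then call TICK once in each of the $H$ rounds.

**The subroutine BUILD$(c)$:** This creates an active phase $P$ with range $(\theta,\theta']=(\theta_c,\theta_{c+1}]$ and snapshot
$$X_P=\{j\in D:\theta/16<\alpha(j)\le16\theta'\}.$$
A facility is *free* for $P$ if its radius at this moment is at most $\theta/16$. Let $I_P$ be the static instance with clients $X_P$ in which the free facilities cost zero and the others keep their costs.

Run $\mathcal A$ on $I_P$, and let $S_P$ be the set of non-free facilities that it opens (none if $X_P=\emptyset$). Then *augment*: while some $j\in X_P$ is farther than $64\theta'$ from every facility that is free or in $S_P$, add a witness of $j$ to $S_P$. The plan sends each $j\in X_P$ to the nearest facility that is free or in $S_P$.

**The subroutine RESERVE$(S,y,w)$:** If $S$ contains a facility within distance $3w$ of $y$, return it. Otherwise add to $S$ the cheapest facility within distance $w$ of $y$, and return that facility.

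**The subroutine COVER$(y)$:** Let $\mathrm{up}(a)$ be the smallest current threshold that is at least $a$. Find the facility $i$ minimizing $d(y,i)+200\,\mathrm{up}(r_i)$. Let $Q$ be the active phase whose range contains $r_i$. Return the facility RESERVE$(S_Q,i,100\,\mathrm{up}(r_i))$, with host $Q$.

**The subroutine PLACE$(j)$:** The active phase $P$ whose range $(\theta,\theta']$ contains $\alpha(j)$ becomes the owner of $j$. If $j\in X_P$, let $y$ be its planned facility. The facility and the host of $j$ are set as follows.

1. If $j\notin X_P$, use COVER$(j)$.
2. If $y$ is not free for $P$, use $y$ with host $P$.
3. If $y$ is free for $P$ and currently $\alpha(y)\le\theta$, use COVER$(y)$.
4. Otherwise use RESERVE$(S_P,y,\theta)$ with host $P$.

Let $i$ be the chosen facility. If $P$ now owns at least $f_i/\theta$ guests at $i$, then $P$ *buys* $i$: it adds $i$ to $S_P$ and becomes the host of these guests. No assignment changes in a purchase.

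**The subroutine RESET$(c)$:** In the current round $t$, set $\theta_c$ to the power of two $\xi$ in zone $c$ that minimizes $\xi\cdot n_t(\xi/2^{15},\Lambda^{c+2})$. Make the active phases of bands $c-1$ and $c$ retiring, and call BUILD$(c-1)$ and BUILD$(c)$.

This starts a *job* of threshold $c$, of *length* $\ell=1+q+p$. Here $q$ is the number of clients tied to the two retiring phases. The padding $p$ is any integer between $0$ and the number of clients in zones $c-4,\dots,c+4$. It matters only for the running time and is fixed in Appendix E. The eager variant now calls PLACE on all $q$ clients. This is the only difference between the two variants.

**The subroutine TICK:** Let $z$ be the zone of the current update. Increment a counter $k_z$, initially zero, and let $2^\nu$ be the largest power of two dividing it. Send one *pulse* to each threshold in the set $\{z-\nu,z+\nu\}$.

Each band has a lock, shared by its two thresholds. A threshold $c$ is initially idle, and reacts to a pulse according to its state.

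- *Idle.* It starts waiting. Of the bands $c-1$ and $c$, it requests the lock of the even one and, once it holds that, the lock of the odd one. As soon as it holds both, it calls RESET$(c)$ and starts working.
- *Waiting.* It ignores the pulse.
- *Working.* It calls PLACE on one client tied to its two retiring phases, if there is one. At the $\ell$-th pulse after the reset, it also discards these phases, releases both locks and becomes idle.

A released lock passes immediately to the other threshold if that threshold has requested it.

### 2.4 Analysis of Our Dynamic Algorithm

**Observation 1.** *COVER$(y)$ returns a facility within distance $302\,\mathrm{up}(\alpha(y))$ of $y$. The band of the host is no higher than the band containing $\alpha(y)$.*

*Proof.* Comparing with a witness of $y$ gives $d(y,i)+200\,\mathrm{up}(r_i)\le201\,\mathrm{up}(\alpha(y))$. The returned facility is within $d(y,i)+300\,\mathrm{up}(r_i)$ of $y$, which is at most $3/2$ times the left side. Thresholds are powers of two, so the inequality also forces $\mathrm{up}(r_i)\le\mathrm{up}(\alpha(y))$. ∎

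We can now check the invariants. Clients become tied only to active phases, and a job has length greater than $q$. So no client is tied to a phase when it is discarded, and Observation 1 gives the rest of Invariant 1. Purchases enforce Invariant 2. During a job of $c$, the locks keep $\theta_{c-1}$ and $\theta_{c+1}$ fixed, so the two retiring ranges partition the union of the two locked bands. Different jobs lock different bands, which gives Invariant 3.

Let $\mathrm{cost}(P)$ be the opening cost of $S_P$ plus the assignment distances of the clients owned by $P$. The next lemma bounds how much a phase deteriorates with age. Its proof is in Appendix B.

**Lemma 4.** *Let $P$ be a phase of band $c$ with range $(\theta,\theta']$, created in round $s$ and live at some moment of round $t$. At that moment,*

*(i) $\mathrm{cost}(P)\le\rho\,\mathrm{OPT}(I_P)+O(\theta|X_P|)+K\Lambda^cV_c(s,t)$;*

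*(ii) at most $K(|X_P|+V_c(s,t))$ clients are tied to $P$.*

Let $s_c$ be the round of the second most recent call to RESET$(c)$, or $0$ if there have been fewer than two calls. In Appendix C we show that the pulses keep all thresholds fresh.

**Lemma 5.** *There is a $K$ such that, if $H\ge K/\delta$, the following hold for every $c$ at the end of the last round $t$ of every update.*

*(i) $V_c(s_c,t)\le\delta\,\Phi_c(t)$.*

*(ii) An unfinished job of $c$ has length at most $K\Phi_c(t)$.*

Appendix D derives the approximation guarantee from these lemmas.

**Theorem 3.** *For suitable $L=\Theta(1/\epsilon)$ and $H=2^{O(1/\epsilon)}$, the solution after each update costs at most $(\rho+\epsilon)\mathrm{OPT}$ in the eager variant, and at most $(2\rho+\epsilon)\mathrm{OPT}$ in the gradual variant.*

It remains to count the changes.

**Theorem 4.** *The jobs started during the first $N$ updates have total length at most $KHN$. The eager variant has amortized recourse at most $KH$, and the gradual variant has worst-case recourse $O(H)$.*

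*Proof.* There are at most $2HN$ pulses, so the finished jobs have total length at most $2HN$. Each job was preceded by a pulse that woke its threshold, so there are at most $2HN$ unfinished jobs, and they belong to distinct thresholds. Since $\sum_c(\Phi_c(t)-1)\le2|D_t|\le2N$, Lemma 5(ii) bounds their total length by $KHN$.

A deletion closes at most one facility. A call to PLACE changes at most one assignment, opens at most one facility and closes at most one. Apart from placing new clients, the eager variant makes at most $\ell$ such calls for a job of length $\ell$. The gradual variant makes at most $2H+1$ calls per update. ∎

### 2.5 Implementation of our algorithm

The main task is to list the clients near a given zone without scanning all of $D$. We store an approximate scale for each client and refresh it only after the true scale has changed by a constant factor. Lemma 3 shows that this happens at most four times per update on average. A job of length $\ell$ then takes time $\ell\cdot K(\tilde O(m)+T)$, and Theorem 4 gives the claimed update time. Appendix E has the details, which together with Theorems 3 and 4 prove Theorem 1.

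## 3 Lower Bounds

**Proof of Theorem 2(a).** We use the familiar parity obstruction for vertex cover on a path, with geometrically growing groups of clients as edges. Let $k=\lceil1/(5\epsilon)\rceil-1\ge2$. For $e=0,\dots,k$, put a facility $v_e$ at coordinate $2^{1-e}$. It costs $1$, except that $v_k$ costs $1/2$. For $e=1,\dots,k$, *group* $e$ consists of $2^{e+1}$ clients at $3\cdot2^{-e}$, midway between its two *neighbors* $v_{e-1}$ and $v_e$. The least assignment cost of a group is $2$ if a neighbor is open, and at least $4$ otherwise.

Suppose that exactly the groups $g,\dots,k$ are present, where $g\in\{1,2\}$. Charge each group $1/2$ for each open neighbor. This pays exactly for the open facilities among $v_g,\dots,v_k$, and leaves at least $1/2$ unpaid for any other open facility. Including its assignment cost, a group pays at least $5/2$ if exactly one neighbor is open, and at least $3$ otherwise.

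Hence $\mathrm{OPT}=\frac52(k-g+1)$, attained by opening $\{v_g,v_{g+2},\dots\}$, and every other open set costs at least $\mathrm{OPT}+1/2$. As $\epsilon\,\mathrm{OPT}<1/2$, the algorithm must open exactly this set. The sets for $g=1$ and $g=2$ are disjoint. So inserting or deleting the four clients of group $1$ forces all $2^{k+1}$ clients of group $k$ to move. Repeating this sufficiently often gives amortized recourse $\Omega(2^k)$. ∎

**Proof of Theorem 2(b).** Suppose that every update has recourse at most $q$. Take two facilities at distance $1$, each of cost $f=\lceil2(q+1)/\gamma\rceil$. Insert $q+1$ clients at their midpoint, and let $a$ be a facility that is now open. Then insert $f$ clients at the other facility $b$.

Throughout, $\mathrm{OPT}\le f+q+1$, so $(2-\gamma)\mathrm{OPT}<2f$. Thus the two facilities are never both open after an update. Replacing $a$ by $b$ within one update would move at least $q+1$ clients. So only $a$ is open at the end, and the cost is at least $2f$, a contradiction. The sequence has $O((q+1)/\gamma)$ insertions. ∎

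## A Proof of Lemma 1

(i) Fix $o\in F^*$. Let $x$ be the sum of $f_o$ and the assignment distances of its clients, divided by $n_o$. At least half of these clients are within $2x$ of $o$, so $r_o\le2x$. Each client $j$ of $o$ thus has $\alpha(j)\le2x+d(o,j)$, and these scales sum to at most $3xn_o$. Now sum over $o$.

(ii) Let $R=\alpha(y)$, with witness $i$. The clients of $B(i,r_i)$ are within $2R$ of $y$. If $d(y,F^*)>4R$, then each of them pays more than $2R$. Opening $i$ would save more than $r_i|B(i,r_i)|\ge f_i$, contradicting optimality.

(iii) Let $R=\alpha(o)$, with witness $i$. If another open facility is within $4R$ of $o$, then $f_o\le4Rn_o$, as otherwise we would close $o$. If there is none, then $o$ serves all of $B(i,r_i)$, so $f_i\le Rn_o$. Replacing $o$ by $i$ cannot help, so $f_o\le f_i+Rn_o\le2Rn_o$. ∎

## B Proof of Lemma 4

We first bound the cost of repairs made by RESERVE.

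**Claim 1.** *Consider calls RESERVE$(S,y,w)$ with a common growing set $S$ and a common $w$. Suppose that, for every call that adds a facility, some point $y'$ crosses some $R'\le R$ during a subinterval of $[s,t]$, where $d(y,y')+5R'\le w$. Then the added facilities cost at most $4U_R(s,t)$ in total.*

*Proof.* The points $y$ of two calls that add a facility are more than $2w$ apart, so the balls of radius $w$ around them are disjoint. An added facility costs $\varphi(y,w)\le\varphi(y',5R')$. By Lemma 2, this is at most four times the contribution to $U_R(s,t)$ of the updates within distance $w$ of $y$. ∎

**Claim 2.** *When $P$ is built in round $s$:*

*(a) the plan costs at most $\rho\,\mathrm{OPT}(I_P)$ in $I_P$, including all of $S_P$;*

*(b) $\mathrm{OPT}(I_P)\le80\theta'|X_P|$;*

*(c) every point $y$ with $\alpha_s(y)\le16\theta'$ is within $96\theta'$ of a facility that is free or in $S_P$.*

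*Proof.* Put $R=16\theta'$, and call a facility *available* if it is free or in $S_P$. Suppose that augmentation adds a witness $i$ of a client $j$. The clients of $B(i,r_i)$ are within $2R$ of $j$, so they were more than $2R$ from every available facility. Their scales are at most $r_i\le R$. Their scales also exceed $\theta/16$, since otherwise a free facility would be within $\theta/16$ of one of them. Hence $B(i,r_i)\subseteq X_P$. Each of these clients saves more than $r_i$, which pays for $i$. This proves (a).

For (b), run the augmentation from $S_P=\emptyset$. Once $i$ is added, the clients of $B(i,r_i)$ are within $R$ of an available facility, so the balls of different steps are disjoint. The opening cost is therefore at most $R|X_P|$, and the assignment cost is at most $4R|X_P|$.

For (c), let $i$ be a witness of $y$ and take $j\in B(i,r_i)$. Then $d(y,j)\le2R$ and $\alpha_s(j)\le R$. Either $j\in X_P$, or the witness of $j$ is free. In both cases an available facility is within $4R$ of $j$. ∎

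**Proof of (i).** We list all costs beyond those of the plan. Write $V=V_c(s,t)$.

*Assignments.* Call a client *late* if it has ever been owned by $P$ and is not in $X_P$. Corollary 1, applied to $(\theta,\theta']$, shows that there are at most $KV$ late clients. By Observation 1, each pays at most $302\theta'$. A client of $X_P$ pays at most $302\theta$ more than planned.

*Purchases.* Charge $\theta$ to each guest involved in a purchase by $P$. Afterwards the client is tied only to $P$, so it is not placed again while $P$ is active. Each client is thus charged at most once by $P$, for a total of at most $\theta(|X_P|+KV)$.

*Reservations in step 4 of PLACE.* Here $\alpha_s(y)\le\theta/16$ and the current scale of $y$ exceeds $\theta$, so $y$ crosses $\theta/16$. By Claim 1 and (1), these reservations cost at most $K\Lambda^cV$.

*Reservations by COVER.* These are calls RESERVE$(S_P,i,100\theta')$, possibly on behalf of other phases. Suppose that such a call, made by COVER$(y)$ in round $\tau$, adds a facility. We have $r_i(\tau)\in(\theta,\theta']$, and so $\alpha_\tau(i)\le\theta'$.

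If $\alpha_s(i)>16\theta'$, then $i$ crosses $\theta'$. Otherwise Claim 2(c) gives a facility $y'$ within $96\theta'$ of $i$. It is not in $S_P$, because the call adds a facility. So it is free, and $\alpha_s(y')\le\theta/16$. If we had $\alpha_\tau(y')\le\theta$, then its witness $i'$ would satisfy $\mathrm{up}(r_{i'})\le\theta\le\theta'/2$, and
$$d(y,i')+200\,\mathrm{up}(r_{i'})\le d(y,i)+97\theta'+100\theta'<d(y,i)+200\,\mathrm{up}(r_i).$$
This contradicts the choice of $i$. Hence $y'$ crosses $\theta/16$. In both cases Claim 1 applies, and these reservations cost at most $K\Lambda^cV$.

Adding these four bounds to Claim 2(a) proves (i). ∎

**Proof of (ii).** The phase owns at most $|X_P|+KV$ clients. The guests that it hosts are owned by phases of bands $c'>c$. Each such band has at most two live phases, whose lower endpoints exceed $\Lambda^{c'-1}$. By Invariant 2, the number of these guests is at most
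$$\sum_{i\in S_P}\sum_{c'>c}\frac{2f_i}{\Lambda^{c'-1}}\le\frac{4\,\mathrm{cost}(P)}{\Lambda^c}.$$
By (i) and Claim 2(b), this is at most $K(|X_P|+V)$. ∎

## C Proof of Lemma 5

Let $z(\tau)$ be the zone of the update processed in round $\tau$, and put
$$\tilde V_c(s,t)=\frac1H\sum_{s<\tau\le t}\Lambda^{-|c-z(\tau)|}.$$
Only the last update in $(s,t]$ can have rounds outside this interval. Hence $V_c\le\tilde V_c+1$ always, and $V_c\le\tilde V_c$ when $t$ is the last round of an update. Below, $K_1,K_2,K_3\ge1$ are fixed quantities $\Lambda^{O(1)}$, independent of $\delta$ and $H$.

**Claim 3.** *If the rounds in $(s,t]$ send $\pi$ pulses to $c$, then $H\tilde V_c(s,t)\le2\pi+6$.*

*Proof.* Fix a zone $z$ and let $e=|c-z|$. The rounds of zone $z$ use consecutive counter values, and every value congruent to $2^e$ modulo $2^{e+1}$ sends a pulse to $c$. If they send $\pi_z$ pulses, there are at most $2^{e+1}(\pi_z+1)$ such rounds. Therefore $H\tilde V_c\le\sum_z2(2/\Lambda)^{|c-z|}(\pi_z+1)\le2\pi+6$. ∎

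**Claim 4.** *For $s\le t$ we have $\Phi_c(s)\le K_1(\Phi_c(t)+\tilde V_c(s,t))$.*

*Proof.* Consider the clients in zone $z$ in round $s$. Those present in round $t$ in zone $z-1$, $z$ or $z+1$ contribute at most $\Lambda^2$ times as much to $\Phi_c(s)$ as to $\Phi_c(t)$. By Corollary 1, the others number at most $KV_z(s,t)\le K\Lambda^{|c-z|}V_c(s,t)$. Multiply by their weight $\Lambda^{-2|c-z|}$ and sum over $z$. The result is at most $KV_c(s,t)\le K(\tilde V_c(s,t)+\Phi_c(t))$. ∎

**Claim 5.** *If $\tilde V_c(s_c,t)\le\Phi_c(t)$ just before a job of $c$ starts in round $t$, then its length is at most $K_2\Phi_c(t)$.*

*Proof.* Let $P$ be one of the two phases being retired, created in round $s$. Every reset of $c$ rebuilds both bands, so $s\ge s_c$. The snapshot was taken from zones $c-2,\dots,c+2$. Hence $|X_P|\le K\Phi_c(s)\le K\Phi_c(t)$ by Claim 4. Also $V_{c-1}(s,t)$ and $V_c(s,t)$ are at most $2\Lambda\Phi_c(t)$. Lemma 4(ii) now gives $q\le K\Phi_c(t)$. Finally, $p\le\Lambda^8\Phi_c(t)$. ∎

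**Claim 6.** *Let $H\ge K/\delta$ for a sufficiently large $K$. Suppose that, at some moment of round $t$, all jobs started so far obey the length bound of Claim 5. Then $\tilde V_c(s_c,t)\le\delta\Phi_c(t)$ for every $c$.*

*Proof.* A *period* of a threshold is one of its jobs or one of its maximal idle stretches.

We first show that a wait of $c$ is covered by at most three jobs of thresholds in $[c-2,c+2]$. The holder of an odd lock holds both of its locks, and so is working. If the even lock of $c$ is taken, its holder waits for at most one job, runs its own job, and passes the lock to $c$. Then $c$ waits for at most one more job to get its odd lock.

Between consecutive resets, $c$ works, idles and waits. So the time from the second most recent reset (or from the beginning) to the present is covered by at most ten periods of thresholds in $[c-2,c+2]$.

Consider a period of a threshold $c'$ that starts in round $s$ and lasts into round $\tau$. The rounds in $(s,\tau]$ send $c'$ at most one pulse if the period is idle, and at most the length of the job otherwise. By Claim 3,
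$$\tilde V_{c'}(s,\tau)\le8K_2\Phi_{c'}(s)/H.$$
For $H\ge16K_1K_2$, substituting this into Claim 4 gives
$$\Phi_{c'}(s)\le2K_1\Phi_{c'}(\tau).\tag{2}$$
If $|c-c'|\le2$, it follows with $K_3=16K_1K_2\Lambda^8$ that
$$\Phi_c(s)\le K_3\Phi_c(\tau),\qquad\tilde V_c(s,\tau)\le K_3\Phi_c(\tau)/H.\tag{3}$$

Now walk backwards from $t_0=t$. While $t_k>s_c$, take a covering period that is in progress when round $t_k$ begins, and let $t_{k+1}<t_k$ be its starting round. No period is used twice, so there are at most ten steps. Applying (3) to each step gives $\tilde V_c(s_c,t)\le10K_3^{10}\Phi_c(t)/H$. It suffices to take $H\ge10K_3^{10}/\delta$. ∎

Since $\delta\le1$, Claims 5 and 6 show, by induction on the jobs in order of starting time, that every job obeys the length bound. Claim 6 then gives Lemma 5(i). The length bound and (2) give Lemma 5(ii). ∎

## D Proof of Theorem 3

Fix the end of the last round $t$ of an update, and assume $D_t\ne\emptyset$. Let $F^*$ be optimal for $D_t$, and let $W=\sum_{j\in D_t}\alpha_t(j)\le3\,\mathrm{OPT}$. Write $E_c$ for any error term bounded by $K\delta\Lambda^c\Phi_c(t)$. The loss at an endpoint $\eta$ of a range will be measured by
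$$\beta(\eta)=\eta\cdot n_t(\eta/2^{11},\infty).$$

Suppose that $\eta$ lies in zone $c$ and is an endpoint of a live phase. At most one reset of $c$ has occurred after the choice of $\eta$, because the phase is discarded by the end of the next job of $c$. So $\eta$ was chosen, and the phase was created, no earlier than round $s_c$. Here an initial threshold counts as chosen in round $0$, where it trivially minimizes the expression in RESET. By Lemma 5(i), $K\Lambda^cV_c(s,t)$ is an error term $E_c$ when $s$ is either of these two rounds.

**Claim 7.** *There are numbers $b_c\ge0$ with $\sum_cb_c=O(W/L)$ such that $\beta(\eta)\le b_c+E_c$ for every endpoint $\eta$ in zone $c$ of a live phase.*

*Proof.* Let $\eta$ be chosen in round $s$, and let $\xi$ range over the $L$ powers of two in zone $c$. We apply Corollary 1, then the minimality of $\eta$, then Corollary 1 again:
$$\begin{aligned}\eta\,n_t(\eta/2^{11},\Lambda^{c+1})&\le\eta\,n_s(\eta/2^{15},\Lambda^{c+2})+E_c\\&\le\frac1L\sum_\xi\xi\,n_s(\xi/2^{15},\Lambda^{c+2})+E_c\\&\le\frac1L\sum_\xi\xi\,n_t(\xi/2^{19},\infty)+E_c.\end{aligned}$$
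So we may take
$$b_c=\frac1L\sum_\xi\xi\,n_t(\xi/2^{19},\infty)+\Lambda^cn_t(\Lambda^{c+1},\infty).$$
Summing two geometric series, a client $j$ contributes at most $(2^{20}/L+2/\Lambda)\alpha_t(j)$ to $\sum_cb_c$. ∎

For a phase $P$ with range $(\theta,\theta']$, define its share of the current optimum as
$$\mathrm{opt}(P)=\sum_{o\in F^*:\ \alpha_t(o)\in(\theta,\theta']}f_o+\sum_{j\in D_t:\ \alpha_t(j)\in(\theta,\theta']}d(j,F^*).$$

**Claim 8.** *Every live phase $P$ of band $c$ satisfies*
$$\mathrm{cost}(P)\le\rho\,\mathrm{opt}(P)+O(\beta(\theta)+\beta(\theta'))+E_c.$$

*Proof.* Let $P$ be created in round $s$. By Corollary 1, all but $KV_c(s,t)$ clients of $X_P$ are *steady*, meaning that they are present in round $t$ with scale in $(\theta/256,256\theta']$. In particular,
$$\theta|X_P|\le\beta(\theta)+E_c.\tag{4}$$

We construct a solution $S$ of $I_P$. Start with the facilities free for $P$ and all $o\in F^*$ with $\alpha_t(o)\in(\theta/256,1280\theta']$. Then make the following calls.

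- Call RESERVE$(S,o,\theta)$ for each $o\in F^*$ with $\alpha_t(o)\le\theta/256$ and $\alpha_s(o)>\theta/16$. Such a point crosses $\theta/256$.
- Call RESERVE$(S,j,80\theta')$ for each $j\in X_P$ whose location has $\alpha_t(j)>256\theta'$. Such a point crosses $16\theta'$, and its witness in round $s$ is within the required distance.

By Claim 1 and (1), the facilities added by these calls cost $E_c$.

If $\alpha_s(o)\le\theta/16$, then a free facility is within $\theta/16$ of $o$. Hence every $o\in F^*$ with $\alpha_t(o)\le1280\theta'$ is within $3\theta$ of $S$. Let $j\in X_P$ have $\alpha_t(j)\le256\theta'$. By Lemma 1(ii), its nearest $o\in F^*$ has $\alpha_t(o)\le5\alpha_t(j)\le1280\theta'$. Therefore $d(j,S)\le d(j,F^*)+3\theta=O(\theta')$. Every other $j\in X_P$ has $d(j,S)\le240\theta'$. So the clients that are not steady cost $E_c$ in total, and
$$\mathrm{OPT}(I_P)\le\sum_{\substack{o\in F^*\\ \alpha_t(o)\in(\theta/256,\,1280\theta']}}f_o+\sum_{\substack{j\in D_t\\ \alpha_t(j)\in(\theta/256,\,256\theta']}}d(j,F^*)+3\theta|X_P|+E_c.$$

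A term of these sums that does not appear in $\mathrm{opt}(P)$ has scale in $(\eta/256,1280\eta]$ for some $\eta\in\{\theta,\theta'\}$. Such a client pays $O(\eta)$ by Lemma 1(ii), and is counted in $\beta(\eta)$. Such a facility $o$ costs $O(\eta n_o)$ by Lemma 1(iii). Each of its $n_o$ clients has scale at least $\alpha_t(o)/5>\eta/2^{11}$, and is also counted in $\beta(\eta)$. The extra terms thus sum to $O(\beta(\theta)+\beta(\theta'))$. The claim follows from Lemma 4(i) and (4). ∎

Let $c^*$ be the highest band in which some phase owns a client.

**Claim 9.** *If $\delta\le1/K$ for a sufficiently large $K$, then $\sum_{c\le c^*+1}\Lambda^c\Phi_c(t)\le KW$.*

*Proof.* Summing geometric series gives
$$\sum_c\Lambda^c(\Phi_c(t)-1)\le2\sum_{j\in D_t}\Lambda^{z_t(j)}\le2\Lambda W.\tag{5}$$
It remains to show that $\Lambda^{c^*}\le KW$. Take a client $j$ owned by a phase of band $c^*$ with range $(\theta,\theta']$. Its scale was in this range when it was placed. If $\alpha_t(j)>\theta/16$, then $\Lambda^{c^*}\le16\Lambda W$. Otherwise $j$ is counted by Corollary 1, so $1\le K\delta\Phi_{c^*}(t)$. For small $\delta$ this forces $\Phi_{c^*}(t)\ge2$, and (5) gives $\Lambda^{c^*}\le2\Lambda W$. ∎

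By Invariant 1, our solution costs at most the sum of $\mathrm{cost}(P)$ over the live phases of bands $c\le c^*$. In the eager variant no client is tied to a retiring phase, so only the active phases are needed.

By Invariant 3, the shares $\mathrm{opt}(P)$ sum to at most $\mathrm{OPT}$ over the active phases, and to at most $\mathrm{OPT}$ over the retiring ones. Each zone contains at most four endpoints of live phases. Claims 7, 8 and 9 therefore bound the cost by
$$\bigl(\kappa\rho+O(1/L)+K\delta\bigr)\mathrm{OPT},$$
where $\kappa=1$ for the eager variant and $\kappa=2$ for the gradual one.

Choose $L=\Theta(1/\epsilon)$ so that the second term is at most $\epsilon/2$. Next choose $\delta=\Lambda^{-O(1)}$ so that Claim 9 applies and the third term is at most $\epsilon/2$. Finally choose $H$ as in Lemma 5. Then $H=\Lambda^{O(1)}=2^{O(1/\epsilon)}$. ∎

## E Implementation details

Counters, thresholds and phases that have left their initial state are stored in balanced search trees.

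**Radii.** Each facility $i$ keeps its client distances $d_1\le d_2\le\cdots$ in a search tree. Since $r_i=\min_k\max\{d_k,f_i/k\}$, binary search updates all radii in $\tilde O(m)$ time. Any scale can then be computed in $O(m)$ time, and RESERVE and COVER take $\tilde O(m)$ time. Each phase lists its tied clients, and lists the guests that it owns by facility. A change of host in a purchase is charged to the placement that created the guest. Thus PLACE takes $\tilde O(m)$ amortized time.

**Approximate scales.** Let $i(j,R)$ be the cheapest facility within distance $R$ of $j$. If there is none, read its radius as $\infty$. Then
$$\alpha(j)\le R\ \Longrightarrow\ r_{i(j,R)}\le3R\ \Longrightarrow\ \alpha(j)\le3R.\tag{6}$$
For the first implication, a witness $i$ of $j$ costs at least as much as $i(j,R)$, and $B(i,r_i)\subseteq B(i(j,R),3R)$. The second follows from the definition of $\alpha$.

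Each client stores a label $\lambda$, set to its scale on insertion. We reset the label to the current scale whenever
$$r_{i(j,32\lambda)}>96\lambda\qquad\text{or}\qquad r_{i(j,\lambda/96)}\le\lambda/32.$$
The two facilities do not change while the label is fixed, so two heaps at each facility detect these events. By (6), we have $\lambda/96<\alpha(j)\le96\lambda$ as long as neither event occurs, and an event implies $\alpha(j)>32\lambda$ or $\alpha(j)\le\lambda/32$.

Hence a client crosses some power of two $R$ between consecutive labelings. By Lemma 3, the number of relabelings during $N$ updates, ending in round $t$, is at most
$$\sum_{R}\frac{U_R(0,t)}R=\sum_u\alpha(u)\sum_{R\ge\alpha(u)/2}\frac1R\le4N,$$
where $R$ ranges over the powers of two. Each relabeling takes $\tilde O(m)$ time. We keep the clients grouped by the zone of their label.

**Jobs.** RESET$(c)$ and its two calls to BUILD need only the clients in zones $c-2,\dots,c+2$. We find them by scanning the clients with labels in zones $c-3,\dots,c+3$ and computing their scales and witnesses. All scanned clients lie in zones $c-4,\dots,c+4$, so we may let the padding $p$ be their number.

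Choosing the threshold takes $O(L(p+1))$ time, and the calls to $\mathcal A$ take at most $2pT$. Augmentation adds at most $m$ facilities and updates $O(p)$ distances for each. Including its placements, a job of length $\ell$ thus takes $\ell\cdot K(\tilde O(m)+T)$ time. By Theorem 4, the amortized update time is
$$KH(\tilde O(m)+T)=2^{O(1/\epsilon)}(\tilde O(m)+T).\qquad∎$$
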